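\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\pw}{\overline{p}_{\omega}}
\newcommand{\bhs}[5]{{}_{#1}\phi_{#2}\left(\begin{matrix}#3\\ #4\end{matrix}\,;q,#5\right)}
\newcommand{\gauss}[2]{\left[\begin{matrix}#1\\ #2\end{matrix}\right]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}
\title[Two identities for overpartitions related to $\omega(q)$]{Telescoping proofs of two identities for overpartitions related to the mock theta function $\omega(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P81; Secondary 33D15, 05A17}

\begin{abstract}
Andrews, Dixit, Schultz and Yee found a seven parameter $q$-series identity and deduced from it a formula for the generating function of $\pw(n)$, an overpartition function attached to the mock theta function $\omega(q)$. The formula consists of a ${}_3\phi_2$ and a series of little $q$-Jacobi polynomials. We give short, mutually independent proofs of both results, assuming no $q$-series identity other than the $q$-binomial theorem. The three terms of the seven parameter identity arise from cutting one bilateral series into pieces. The generating function and the ${}_3\phi_2$ are the two halves of one $q$-integral, whose moments give the little $q$-Jacobi polynomials.
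\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The third order mock theta function
\begin{equation*}
\omega(q):=\sum_{n=0}^{\infty}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}^2}
\end{equation*}
has a simple combinatorial meaning. Andrews, Dixit and Yee \cite{ady} proved that $q\omega(q)$ generates the partitions in which every odd part is smaller than twice the least part. Here and below $0<|q|<1$, and
\begin{gather*}
(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)\quad(0\le n\le\infty),\qquad (a)_{-n}:=\frac{1}{(aq^{-n})_n}\quad(1\le n<\infty),\\
(a_1,\dots,a_r)_n:=(a_1)_n\cdots(a_r)_n,\qquad \gauss{n}{m}:=\frac{(q)_n}{(q)_m(q)_{n-m}},\\
\bhs{r+1}{r}{a_1,\dots,a_{r+1}}{b_1,\dots,b_r}{x}:=\sum_{n=0}^{\infty}\frac{(a_1,\dots,a_{r+1})_n}{(q,b_1,\dots,b_r)_n}x^n.
\end{gather*}

An overpartition is a partition in which the first occurrence of each part size may be overlined. Let $\pw(n)$ be the number of overpartitions of $n$ that obey the above restriction on odd parts and have their least part overlined. Sorting them by their least part gives
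\begin{equation}\label{gf}
\sum_{n=1}^{\infty}\pw(n)q^n=\sum_{n=1}^{\infty}\frac{q^n(-q^{n+1};q)_n(-q^{2n+2};q^2)_{\infty}}{(1-q^n)(q^{n+1};q)_n(q^{2n+2};q^2)_{\infty}}.
\end{equation}
This function was introduced by Andrews, Dixit, Schultz and Yee \cite{adsy}. Their tool for transforming \eqref{gf} is the following identity \cite[Theorem 1.1]{adsy}.

\begin{theorem}\label{seven}
Suppose that $\be,\de,f\ne q^{-j}$ for $j\ge0$, that no denominator below vanishes, and that
\begin{equation}\label{conv}
0<|t|<1,\qquad |q|<|\al|,\qquad \max(|\ga|,|\ep|)<\min(1,|\be/q|).
\end{equation}
Then
\begin{align}\label{sevenid}
&\sum_{n=0}^{\infty}\frac{(\al,\ga,\ep)_n}{(\be,\de,f)_n}t^n\nonumber\\
&=\frac{(\ep,\ga,\be/\al,q,\al t,q/(\al t),\de q/\be,fq/\be)_{\infty}}{(f,\de,q/\al,\be,\be/(\al t),\al tq/\be,\ga q/\be,\ep q/\be)_{\infty}}\,\bhs{3}{2}{\al q/\be,\ \ga q/\be,\ \ep q/\be}{\de q/\be,\ fq/\be}{t}\nonumber\\
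&\quad+\left(1-\frac{q}{\be}\right)\frac{(\ep,\ga,t,\de q/\be,fq/\be)_{\infty}}{(f,\de,\al t/\be,\ga q/\be,\ep q/\be)_{\infty}}\,\bhs{3}{2}{\al q/\be,\ \ga q/\be,\ \ep q/\be}{\de q/\be,\ fq/\be}{t}\nonumber\\*
&\qquad\times\left(\bhs{2}{1}{q,\ q/t}{\be q/(\al t)}{\frac{q}{\al}}-1\right)\nonumber\\
&\quad+\left(1-\frac{q}{\be}\right)\frac{(\ep,\ga)_{\infty}}{(f,\de)_{\infty}}\sum_{n=0}^{\infty}\frac{(t)_n}{(q)_n(\al t/\be)_{n+1}}\left(\frac{q}{\be}\right)^n\sum_{p=0}^{n}\frac{(\al t/\be)_p}{(t)_p}\left(\frac{\be}{q}\right)^p\nonumber\\*
&\qquad\times\sum_{m=0}^{n}\gauss{n}{m}(f/\ep)_m\,\ep^m\,(\de/\ga)_{n-m}\,\ga^{n-m}.
\end{align}
\end{theorem}

The inequalities \eqref{conv} are left implicit in \cite{adsy}. They describe the region where the series in \eqref{sevenid} converge for generic parameters, and outside it the identity is read by analytic continuation.

The little $q$-Jacobi polynomials \cite{aa77} are
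\begin{equation*}
p_n(x;a,b:q):=\sum_{j=0}^{n}\frac{(q^{-n},abq^{n+1})_j}{(q,aq)_j}(qx)^j,
\end{equation*}
so that in particular
\begin{equation}\label{little}
p_m(-1;q^{-m-1},-1:q)=\sum_{j=0}^{m}\frac{(-1;q)_j}{(q;q)_j}(-q)^j.
\end{equation}
These values appear in the representation that Theorem \ref{seven} was designed to yield \cite[Theorem 1.2]{adsy}.

\begin{theorem}\label{main}
We have
\begin{align}\label{fgf}
\sum_{n=1}^{\infty}\pw(n)q^n&=-\frac{1}{2}\frac{(q;q)_{\infty}(q;q^2)_{\infty}}{(-q;q)_{\infty}(-q;q^2)_{\infty}}\sum_{n=0}^{\infty}\frac{(-1;q)_n(-q;q^2)_n}{(q;q^2)_n(q;q)_n}q^n\nonumber\\*
&\quad+\frac{(-q;q)_{\infty}}{(q;q)_{\infty}}\sum_{n=0}^{\infty}\frac{(q;q^2)_n(-q)^n}{(-q;q^2)_{n}(1+q^{2n})}p_{2n}(-1;q^{-2n-1},-1:q).
\end{align}
Equivalently,
\begin{align}\label{mainn}
\sum_{n=0}^{\infty}\frac{q^{n}(-q^3;q^2)_n(q;q)_n}{(q^3;q^2)_n(-q^2;q)_n}&=\frac{1}{2}\left(1-\frac{1}{q}\right)\frac{(q;q)_{\infty}^{2}}{(-q;q)_{\infty}^{2}}\sum_{n=0}^{\infty}\frac{(-1;q)_n(-q;q^2)_n}{(q;q^2)_n(q;q)_n}q^n\nonumber\\*
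&\hspace{-1.5cm}+\frac{1}{q}\frac{(-q;q^2)_{\infty}}{(q^3;q^2)_{\infty}}\sum_{n=0}^{\infty}\frac{(q;q^2)_n(-q)^n}{(-q;q^2)_{n}(1+q^{2n})}p_{2n}(-1;q^{-2n-1},-1:q).
\end{align}
\end{theorem}

Since then, Bringmann, Jennings-Shaffer and Mahlburg \cite{bjm} have determined the modular behavior of \eqref{gf}, and Dixit \cite{dixit} has simplified the proof of a congruence modulo $4$ for the last series in \eqref{fgf}. Banerjee and Dixit \cite{bd} have carried the method of \cite{adsy} from seven parameters to nine. For Theorems \ref{seven} and \ref{main} themselves, the simplest earlier proofs that we know are the original ones. There, Theorem \ref{seven} is obtained by quoting a five parameter identity of Agarwal \cite{agar84}, summing it against a $q$-binomial series, and reducing the resulting multiple series by Heine's transformation. Theorem \ref{main} is then a limiting case, once a finite sum has been evaluated by a $q$-analogue of Kummer's theorem.

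In this paper each theorem is derived from a first order recurrence that telescopes. The identities of Agarwal, Heine and Kummer are not assumed. Our proof of Theorem \ref{seven} uses Ramanujan's ${}_1\psi_1$ sum, which is essentially a special case of that theorem, and we include its short derivation from the $q$-binomial theorem. Our proof of Theorem \ref{main} needs neither Theorem \ref{seven} nor the ${}_1\psi_1$ sum. Apart from telescoping, it consists of a single application of the $q$-binomial theorem.

Section \ref{prelim} contains the two classical summations. Both theorems are proved in Section \ref{proofs}, and Section \ref{conclude} notes a further use of the argument.

\section{Preliminaries}\label{prelim}
The one result that we use without proof is the $q$-binomial theorem \cite[Section 1.3]{gr}:
\begin{equation}\label{qbin}
\sum_{k=0}^{\infty}\frac{(a)_k}{(q)_k}x^k=\frac{(ax)_{\infty}}{(x)_{\infty}}\qquad(|x|<1).
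\end{equation}
Its bilateral form is Ramanujan's ${}_1\psi_1$ sum. If $|b/a|<|x|<1$, $|b|<1$ and $(q/a)_\infty\ne0$, then
\begin{equation}\label{psi}
\sum_{k=-\infty}^{\infty}\frac{(a)_k}{(b)_k}x^k=\frac{(ax,q/(ax),q,b/a)_{\infty}}{(x,b/(ax),b,q/a)_{\infty}}.
\end{equation}
Here is Ismail's proof \cite{ismail}. The term of index $-k<0$ equals $(b-q)\cdots(b-q^k)/\{(q/a)_k(ax)^k\}$, so both sides are holomorphic in $b$ for $|b|<\min(1,|ax|)$. When $b=q^{m+1}$ the series starts at $k=-m$, and by \eqref{qbin} its sum is
\begin{equation*}
\frac{(q)_m\,x^{-m}}{(aq^{-m})_m}\,\frac{(axq^{-m})_{\infty}}{(x)_{\infty}}=\frac{(q,q/(ax))_m}{(q/a)_m}\,\frac{(ax)_{\infty}}{(x)_{\infty}},
\end{equation*}
which is the right side of \eqref{psi}. These values of $b$ accumulate at $0$, so \eqref{psi} follows.

\section{The generating function of $\pw(n)$}\label{proofs}
Theorem \ref{seven} descends from an identity of Andrews \cite[Theorem 1]{and81} for partial theta functions. Its extensions in \cite{agar84}, \cite{adsy} and \cite{bd} were reached by adding one quotient of $q$-shifted factorials at a time. At each stage the new quotient is expanded by \eqref{qbin} and the summations are interchanged, a device that goes back to Heine. We use this device too, but only once. We first write $\sum_k (\al)_k(tq^n)^k/(\be)_k$ in a form that needs no further transformation after it is summed over $n$.

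Put $z:=\al t/\be$ and
\begin{equation*}
v_p:=\frac{(z)_p}{(t)_p}\left(\frac{\be}{q}\right)^p\quad(p\in\mathbb{Z}),\qquad
w_n:=\frac{(t)_n}{(z)_{n+1}}\left(\frac{q}{\be}\right)^n=\frac{1}{(1-zq^n)v_n}\quad(n\ge0).
\end{equation*}
Also put
\begin{equation*}
K_1:=\frac{(\be/\al,q,\al t,q/(\al t))_{\infty}}{(q/\al,\be,1/z,qz)_{\infty}},\qquad
K_2:=\left(1-\frac{q}{\be}\right)\frac{(t)_{\infty}}{(z)_{\infty}}\sum_{p=1}^{\infty}\frac{(q/t)_p}{(q/z)_p}\left(\frac{q}{\al}\right)^p.
\end{equation*}
All four quantities are factors visible in \eqref{sevenid}; the sum in $K_2$ is the ${}_2\phi_1$ minus $1$.

\begin{lemma}\label{lem1}
Let $0<|t|<1$, $|q|<|\al|$, $\be\notin\{0,1,q^{-1},q^{-2},\dots\}$ and $z\notin q^{\mathbb{Z}}$. Then for $n\ge0$,
\begin{equation}\label{mono}
\sum_{k=0}^{\infty}\frac{(\al)_k}{(\be)_k}t^k(q^k)^n=(K_1+K_2)\sum_{k=0}^{\infty}\frac{(\al q/\be)_k}{(q)_k}t^k\left(\frac{q^{k+1}}{\be}\right)^n+\left(1-\frac{q}{\be}\right)w_n\sum_{p=0}^{n}v_p.
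\end{equation}
\end{lemma}

\begin{proof}
The admissible $\be$ form a connected open set on which both sides are holomorphic, so we may assume that $|\be|<|q|$. Call the left side $F_n$. The numbers $u_k=(\al)_k/(\be)_k$ satisfy $(1-\be q^{k-1})u_k=(1-\al q^{k-1})u_{k-1}$. For $n\ge1$, multiply this by $(tq^{n-1})^k$ and sum over $k\ge1$ to get
\begin{equation}\label{rec}
(1-tq^{n-1})F_{n-1}-\frac{\be}{q}(1-zq^n)F_n=1-\frac{\be}{q}.
\end{equation}
After multiplication by $qv_n/\be$, this reads $F_{n-1}/w_{n-1}-F_n/w_n=(q/\be-1)v_n$. Since $F_n\to1$ and $1/w_n\to0$ as $n\to\infty$, telescoping gives
\begin{equation}\label{tail}
F_n=\left(\frac{q}{\be}-1\right)w_n\sum_{p>n}v_p=\left(\frac{q}{\be}-1\right)w_n\Bigg(\sum_{p\in\mathbb{Z}}v_p-\sum_{p<0}v_p-\sum_{p=0}^{n}v_p\Bigg).
\end{equation}
The first of the three sums is evaluated by \eqref{psi}, which applies because $|t/z|=|\be/\al|<|\be/q|<1$:
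\begin{equation*}
\left(\frac{q}{\be}-1\right)\sum_{p\in\mathbb{Z}}v_p=\frac{q}{\be}\,\frac{(\al t/q,q^2/(\al t),q,\be/\al)_{\infty}}{(\be,q/\al,t,q/z)_{\infty}}=\frac{(z)_{\infty}}{(t)_{\infty}}K_1.
\end{equation*}
In the last step we used $(y,q/y)_\infty=-y\,(qy,1/y)_\infty$ with $y=\al t/q$ and with $y=z$. For the second sum, $v_{-p}=(q/\al)^p(q/t)_p/(q/z)_p$, and so
\begin{equation*}
-\left(\frac{q}{\be}-1\right)\sum_{p<0}v_p=\frac{(z)_{\infty}}{(t)_{\infty}}K_2.
\end{equation*}
Finally, by \eqref{qbin},
\begin{equation}\label{wn}
\frac{(z)_{\infty}}{(t)_{\infty}}w_n=\left(\frac{q}{\be}\right)^n\frac{(zq^{n+1})_{\infty}}{(tq^n)_{\infty}}=\sum_{k=0}^{\infty}\frac{(\al q/\be)_k}{(q)_k}t^k\left(\frac{q^{k+1}}{\be}\right)^n.
\end{equation}
Thus \eqref{tail} is \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{seven}}]
Lemma \ref{lem1} applies, since $(1/z,qz)_\infty$ is a denominator in \eqref{sevenid}. Let
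\begin{equation*}
G(x):=\frac{(\de x,fx)_{\infty}}{(\ga x,\ep x)_{\infty}}=\sum_{n=0}^{\infty}c_nx^n.
\end{equation*}
Multiplying two instances of \eqref{qbin}, we see that
\begin{equation*}
c_n=\frac{1}{(q)_n}\sum_{m=0}^{n}\gauss{n}{m}(f/\ep)_m\,\ep^m\,(\de/\ga)_{n-m}\,\ga^{n-m},
\end{equation*}
and, by \eqref{conv}, that $\sum|c_n|\rho^n<\infty$ for $\rho=\max(1,|q/\be|)$. Multiply \eqref{mono} by $c_n$ and sum over $n$. The terms of the two double series in $n$ and $k$ are $O(|c_n|\rho^n|t|^k)$, so we may sum over $n$ first. Hence
\begin{equation}\label{general}
\begin{split}
\sum_{k=0}^{\infty}\frac{(\al)_k}{(\be)_k}t^kG(q^k)&=(K_1+K_2)\sum_{k=0}^{\infty}\frac{(\al q/\be)_k}{(q)_k}t^k\,G\!\left(\frac{q^{k+1}}{\be}\right)\\
&\quad+\left(1-\frac{q}{\be}\right)\sum_{n=0}^{\infty}c_nw_n\sum_{p=0}^{n}v_p.
\end{split}
\end{equation}
Now $G(yq^k)=G(y)(\ga y,\ep y)_k/(\de y,fy)_k$. Use this with $y=1$ and $y=q/\be$, and divide by $G(1)$. The result is \eqref{sevenid}, term by term.
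\end{proof}

\noindent\textbf{Remarks.} 1. The ingredients of Lemma \ref{lem1} are classical. The recurrence \eqref{rec} and its iterate, the first equality in \eqref{tail}, are treated by Fine \cite[Chapter 1]{fine}. The case $n=0$ of the lemma is Agarwal's identity \cite[Equation (4.5)]{agar81}; by \eqref{tail} it is a form of \eqref{psi}, and it is also the case $\ga=\de$, $\ep=f$ of Theorem \ref{seven}. The ranges $p<0$ and $0\le p\le n$ are already separated in \cite{adsy}. The saving comes from doing this, and applying \eqref{wn}, before $\ga,\de,\ep,f$ enter. A different recurrence has been used by Su \cite{su} to prove a specialization of Andrews' identity.

2. The proof of \eqref{general} works for every power series $G$ with $\sum|c_n|\rho^n<\infty$. The choice $G(x)=\prod_{i=1}^{r}(b_ix)_\infty/(a_ix)_\infty$, with all $|a_i|<1/\rho$, therefore gives the analogue of \eqref{sevenid} with any number of parameters. According to \cite{bd}, an extension to any number of parameters in terms of $q$-Lauricella functions appears in the thesis of M.~Gupta, which we have not seen.

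3. The alternative form of \eqref{sevenid} in \cite[Theorem 3.1]{adsy} differs only in the arrangement of the triple series. With $g_k=(\de/\ga)_k\ga^k/(q)_k$ and $e_m=(f/\ep)_m\ep^m/(q)_m$, that series is $\sum_{k,m\ge0}g_ke_mw_{k+m}\sum_{p=0}^{k+m}v_p$, and it converges absolutely by \eqref{conv}. Separating $p\le k$ from $p>k$, as in \cite{adsy}, turns it into
\begin{equation*}
\sum_{p,k\ge0}v_p\,g_{p+k}\sum_{m\ge0}e_mw_{p+k+m}+\sum_{p\ge1}\ \sum_{k,m\ge0}g_k\,e_{p+m}\,v_{p+k}\,w_{p+k+m}.
\end{equation*}
These are the last two series of that theorem, because $v_jw_{j+m}=(q/\be)^m(tq^j)_m/(zq^j)_{m+1}$ and, by \eqref{wn} and \eqref{qbin},
\begin{equation*}
\sum_{m\ge0}e_mw_{j+m}=\left(\frac{q}{\be}\right)^j\frac{(t,fq/\be)_{\infty}}{(z,\ep q/\be)_{\infty}}\,\bhs{2}{1}{\al q/\be,\ \ep q/\be}{fq/\be}{tq^j}.
\end{equation*}

\medskip
We turn to Theorem \ref{main}, for which nothing proved above is needed. Define
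\begin{equation*}
I[h]:=\sum_{n=1}^{\infty}q^nh(q^n)+\sum_{n=0}^{\infty}q^nh(-q^n),\qquad W(x):=\frac{(-qx;q)_{\infty}}{(x;q)_{\infty}}.
\end{equation*}
Thus $(1-q)I[h]$ is Jackson's $q$-integral of $h$ from $-1$ to $q$. The points at which $h$ is evaluated lie in the closed unit disk, and $W$ is bounded on this set of points. The next lemma computes the moments of $W$ by summation by parts, the usual technique for $q$-beta weights. For a $q$-beta integral over an interval of this kind, see Andrews and Askey \cite{aa81}.

\begin{lemma}\label{lem2}
For $m\ge0$,
\begin{equation}\label{moment}
\mu_m:=I[x^mW(x)]=\frac{(-q;q)_{\infty}}{(q;q)_{\infty}}\,\frac{(-1)^m(q;q)_m}{(-1;q)_{m+1}}\,p_m(-1;q^{-m-1},-1:q).
\end{equation}
\end{lemma}

\begin{proof}
Let $C=(-q;q)_\infty/(q;q)_\infty$ and $H(x)=x^m(-x;q)_{\infty}/(x;q)_{\infty}$. Then $H(x)=x^m(1+x)W(x)$ and $H(qx)=q^mx^m(1-x)W(x)$, so
\begin{equation*}
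\frac{H(x)-H(qx)}{x}=\left\{(1+q^m)x^m+(1-q^m)x^{m-1}\right\}W(x).
\end{equation*}
Apply $I$. On the left both sums telescope and the limits $H(0)$ cancel, leaving $H(q)-H(-1)=Cq^m$. Therefore
\begin{equation*}
2\mu_0=C,\qquad (1+q^m)\mu_m+(1-q^m)\mu_{m-1}=Cq^m\quad(m\ge1).
\end{equation*}
In terms of $\nu_m=(-1)^m(-1;q)_{m+1}\,\mu_m/(q;q)_m$, this says that
\begin{equation*}
\nu_0=C,\qquad \nu_m-\nu_{m-1}=C\,\frac{(-1;q)_m}{(q;q)_m}(-q)^m.
\end{equation*}
Summing and comparing with \eqref{little} gives \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
By \eqref{qbin} with base $q^2$,
\begin{equation}\label{E}
E(x):=\frac{(qx^2;q^2)_{\infty}}{(-qx^2;q^2)_{\infty}}=\sum_{n=0}^{\infty}\frac{(-1;q^2)_n}{(q^2;q^2)_n}(-q)^nx^{2n},
\end{equation}
uniformly for $|x|\le1$. We evaluate $I[WE]$ in two ways. First, the $n$th summand on the right side of \eqref{gf} is
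\begin{equation*}
q^n\,\frac{(-q^{n+1};q)_{\infty}}{(q^n;q)_{\infty}}\,\frac{(q^{2n+1};q^2)_{\infty}}{(-q^{2n+1};q^2)_{\infty}}=q^nW(q^n)E(q^n),
\end{equation*}
while
\begin{equation*}
W(-q^n)=\frac{1}{2}\,\frac{(q;q)_{\infty}}{(-q;q)_{\infty}}\,\frac{(-1;q)_n}{(q;q)_n},\qquad
E(-q^n)=\frac{(q;q^2)_{\infty}}{(-q;q^2)_{\infty}}\,\frac{(-q;q^2)_n}{(q;q^2)_n}.
\end{equation*}
So the definition of $I$ gives
\begin{equation*}
I[WE]=\sum_{n=1}^{\infty}\pw(n)q^n+\frac{1}{2}\frac{(q;q)_{\infty}(q;q^2)_{\infty}}{(-q;q)_{\infty}(-q;q^2)_{\infty}}\sum_{n=0}^{\infty}\frac{(-1;q)_n(-q;q^2)_n}{(q;q^2)_n(q;q)_n}q^n.
\end{equation*}
Second, we may integrate \eqref{E} against $W$ term by term. Since $(q;q)_{2n}=(q;q^2)_n(q^2;q^2)_n$ and $(-1;q)_{2n+1}=(-1;q^2)_n(-q;q^2)_n(1+q^{2n})$, Lemma \ref{lem2} gives
\begin{equation*}
I[WE]=\frac{(-q;q)_{\infty}}{(q;q)_{\infty}}\sum_{n=0}^{\infty}\frac{(q;q^2)_n(-q)^n}{(-q;q^2)_{n}(1+q^{2n})}p_{2n}(-1;q^{-2n-1},-1:q).
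\end{equation*}
Equating the two values proves \eqref{fgf}. Identity \eqref{mainn} is \eqref{fgf} divided by $qW(q)E(q)$, because
\begin{equation*}
W(q)E(q)=\frac{(-q^2;q^2)_{\infty}}{(1-q)(q^2;q^2)_{\infty}},\qquad
\frac{W(q^{n+1})E(q^{n+1})}{W(q)E(q)}=\frac{(q;q)_n(-q^3;q^2)_n}{(-q^2;q)_n(q^3;q^2)_n}.\qedhere
\end{equation*}
\end{proof}

\section{Concluding remarks}\label{conclude}
The last proof shows that the little $q$-Jacobi polynomials in \eqref{fgf} come from the weight $W$, which accounts for all overpartitions with overlined least part. The restriction on odd parts enters only through $E$, and other restrictions can be handled in the same way. For integers $1\le r<d$, let $E_{d,r}(x)=(q^rx^d;q^d)_\infty/(-q^rx^d;q^d)_\infty$. The first sum in $I[WE_{d,r}]$ generates the overpartitions whose least part is overlined and whose parts congruent to $r$ modulo $d$ are all smaller than $d$ times the least part. By \eqref{qbin},
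\begin{equation*}
I[WE_{d,r}]=\sum_{n=0}^{\infty}\frac{(-1;q^d)_n}{(q^d;q^d)_n}(-q^r)^n\mu_{dn},
\end{equation*}
with $\mu_{dn}$ given by \eqref{moment}. Theorem \ref{main} is the case $(d,r)=(2,1)$.

The paper \cite{adsy} also contains congruences for $\pw(n)$ and for its smallest parts function. Their proofs there do not depend on Theorems \ref{seven} and \ref{main}, and we have not revisited them.

\end{document}
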